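\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Mob}{\operatorname{M\ddot ob}}

\begin{document}
\title[Growth of generators of NL cones]{Growth of the generators of cones of Noether--Lefschetz divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an even lattice of signature $(2,n)$, $n\ge3$, with discriminant $D$ and level $N$, which splits off two hyperbolic planes. We show that the NL cone of its modular variety is generated by the primitive Heegner divisors $P_{-m,\mu}$ with $m\ll D^{2/(n-1)+\eps}$, and that for large $N$ every one of them with $m\le N^{2/(n+1)-\eps}$ is needed. For K3 surfaces the two exponents are $1/9$ and $1/10$. The cone of non-primitive Heegner divisors behaves differently. For $n\ge4$ it is generated in the range $m\ll D$, and the K3 lattices show that the exponent $1$ cannot be lowered.
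\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda$ be an even lattice of signature $(2,n)$, with $n\ge3$, which splits off two copies of the hyperbolic plane $U$, and let $X=\mathcal D/\widetilde{\rm O}^+(\Lambda)$ be its orthogonal modular variety. The basic example is the moduli space $\mathcal F_{2d}$ of quasi-polarized K3 surfaces of degree $2d$, attached to
\[
\Lambda_{2d}=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle .
\]
For $\mu\in\Lambda^\vee/\Lambda$ and $m>0$, the hyperplanes orthogonal to the vectors $v\in\mu+\Lambda$ with $\langle v,v\rangle=-2m$ descend to the Heegner divisor $H_{-m,\mu}$ on $X$. Keeping only the vectors which are primitive in $\Lambda^\vee$ gives the primitive Heegner divisor $P_{-m,\mu}$. On $\mathcal F_{2d}$ these are, up to multiplicity, the Noether--Lefschetz divisors and their irreducible components. They span the Heegner cone and the NL cone
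\[
\Eff^H(X)\subset\Eff^{NL}(X)\subset{\rm Pic}_{\mathbb Q}(X).
\]

Peterson \cite{Pet15} asked whether the NL cone of $\mathcal F_{2d}$ is finitely generated, and for a list of generators. Bruinier--M\"oller \cite{BM19} proved that both cones are polyhedral. We may therefore define $\Xi(\Lambda)$ and $\Omega(\Lambda)$ as the least numbers such that $\Eff^H(X)$ is generated by the $H_{-m,\mu}$ with $m\le\Xi(\Lambda)$, and $\Eff^{NL}(X)$ by the $P_{-m,\mu}$ with $m\le\Omega(\Lambda)$.

For $n\ge4$, Barros--Beri--Flapan--Williams \cite[Theorem 1.1]{BBFW24} gave computable upper bounds for both numbers. Their bounds involve the radius of a ball inside a polytope which has to be computed from modular forms for each lattice, so they do not show how $\Xi$ and $\Omega$ vary with $\Lambda$. All the examples computed there have $\Omega(\Lambda)\le2$. By \cite[Theorem 1.2]{BHK26}, the range $m\le 1$ suffices to span ${\rm Pic}_{\mathbb Q}(\mathcal F_{2d})$ as a vector space for every $d$.

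Our first result gives bounds in closed form, includes the case $n=3$, and provides a lower bound as well. Let $D=|\Lambda^\vee/\Lambda|$, let $N$ be the level, and write $\Lambda^\vee/\Lambda\cong\prod_{i=1}^{n-2}\ZZ/N_i\ZZ$ with $N_1\mid\dots\mid N_{n-2}$.

\begin{theorem}\label{thm:main}
For every $\Lambda$ as above and every $\eps>0$,
\begin{gather*}
N^{\frac2{n+1}-\eps}\ll\Omega(\Lambda)\ll D^{\frac2{n-1}+\eps},\\
\Xi(\Lambda)\ll N_1^{\eps}N+D^{\frac2{n-1}+\eps},
\end{gather*}
with effective constants depending only on $n$ and $\eps$. In particular $\Xi(\Lambda)\ll_nD$ for $n\ge4$.
\end{theorem}

Theorems \ref{thm:upper} and \ref{thm:lower} are more precise. Since $D\le N^{n-2}$, for each $n$ only finitely many lattices satisfy $\Omega(\Lambda)\le2$, or any other fixed bound.

\subsection{Applications to moduli}
For $\Lambda_{2d}$ one has $n=19$, $D=2d$ and $N=4d$. Here the bound for the Heegner cone has the optimal exponent, which is much larger than the one for the NL cone.

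\begin{theorem}\label{thm:K3}
Let $\eps>0$.
\begin{enumerate}
\item For all large $d$, the divisor $P_{-m,\mu}$ spans an extremal ray of $\Eff^{NL}(\mathcal F_{2d})$ if $m\le d^{1/10-\eps}$, and lies in its interior if $m\ge d^{1/9+\eps}$. The number of extremal rays is between $d^{11/10-\eps}$ and $d^{10/9+\eps}$.
\item One has $\Xi(\Lambda_{2d})\ll d$ for all $d$, and $\Xi(\Lambda_{2d})>d^{1-\eps}$ for infinitely many $d$.
\item If there is $\sigma<1$ such that no quadratic Dirichlet $L$-function vanishes in ${\rm Re}\,s>\sigma$, then $\Xi(\Lambda_{2d})=d^{1+o(1)}$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Thus the number of extremal rays grows faster than the Picard rank, which is asymptotic to $19d/24$. A proof of the hypothesis in (3), with $\sigma=7/8$, is presented in the recent preprint \cite{Ope26}. Nothing else here depends on it. Theorem \ref{thm:main} applies in the same way to polarized hyperk\"ahler fourfolds of ${\rm K3}^{[2]}$-type, where the exponents for the NL cone are $2/21$ and $2/19$. Criteria for extremality in the larger cone of pseudo-effective divisors are given in \cite{BFZ25}.

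We do not determine the exact exponent for the NL cone. Both of our bounds use Weil's estimate for individual Kloosterman sums. Square-root cancellation over the moduli would suggest the exponent $2/n$ when $N\asymp D$, but this is only a heuristic.

\subsection{Method}
We work with the dual cones, which consist of modular forms with non-negative coefficients apart from the constant term. Comparing such a form at $iy$ and $i/y$, as Jenkins--Rouse \cite{JR25} do in level one, shows that its coefficients cannot concentrate on a coset in $\Lambda^\vee/\Lambda$. The test functions are of the kind used in linear programming bounds \cite{CE03}. This estimate takes the place of the Petersson norm, and we insert it in Kloosterman's circle method (Section \ref{sec:upper}).

For the lower bounds we construct separating forms. In Section \ref{sec:lower} we modify a Poincar\'e series using a small real power of the discriminant function. In Section \ref{sec:K3} we use Poincar\'e series of very small index to detect small values of the singular series.

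\section{Preliminaries}

Implied constants depend only on $n$ and on the small parameters $\eps,\delta$. We put $k=1+n/2$, $\kappa=(2\pi)^k/\Gamma(k)$ and $e(x)=e^{2\pi ix}$. We write $\sigma_0$ for the number of divisors and $\Mob$ for the M\"obius function. It is convenient to reverse the sign of the form, so we set $(x,y)=-\langle x,y\rangle$ and $Q(x)=(x,x)/2$.

Let $A=\Lambda^\vee/\Lambda$, with $c$-torsion subgroup $A[c]$. Since $N_{n-2}\mid N\mid2N_{n-2}$,
\begin{equation}\label{eq:torsion}
|A[c]|\le c^{n-3}\gcd(c,N_1)\le c^{n-2},\qquad \frac{|A[c]|}{D}\le\frac{2\gcd(c,N)}N .
\end{equation}
In particular,
\begin{equation}\label{eq:csum}
\sum_{c\ge1}c^{5/4-k}|A[c]|^{1/2}\le\sum_{c\ge1}c^{-5/4}\gcd(c,N_1)^{1/2}\ll\sigma_0(N_1).
\end{equation}

\subsection{Heegner divisors and modular forms}
The Weil representation $\rho$ of ${\rm Mp}_2(\ZZ)$ on $\mathbb C[A]$ is given by
\[
\rho(T)\ee_\mu=e(Q(\mu))\ee_\mu,\qquad
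\rho(S)\ee_\mu=\frac{e((2-n)/8)}{\sqrt D}\sum_{\nu\in A}e(-(\mu,\nu))\ee_\nu .
\]
An \emph{index} is a pair $(m,\mu)$ with $\mu\in A$ and $0<m\in Q(\mu)+\ZZ$. Let $\cM$ be the real vector space of modular forms of weight $k$ for $\rho$ of the shape
\[
F=c_{0,0}(F)\ee_0+\sum_{(m,\mu)}c_{m,\mu}(F)q^m\ee_\mu
\]
with real coefficients. One has $c_{m,\mu}=c_{m,-\mu}$. If $m>0$ and $(m,\mu)$ is not an index, we put $c_{m,\mu}=0$. Define $p_{m,\mu}$ by the equivalent relations
\begin{equation}\label{eq:mobius}
c_{m,\mu}=\sum_{t\ge1}\sum_{t\sigma=\mu}p_{m/t^2,\sigma},\qquad
p_{m,\mu}=\sum_{t\ge1}\Mob(t)\sum_{t\sigma=\mu}c_{m/t^2,\sigma}.
\end{equation}
The following combines work of Borcherds, McGraw, Bruinier, Bergeron--Li--Millson--Moeglin and Bruinier--Zuffetti.

\begin{theorem}[see {\cite[Section 2]{BBFW24}}]
There is an isomorphism $\cM^\vee\to{\rm Pic}_{\RR}(X)$, defined over $\mathbb Q$, which sends $c_{m,\mu}$ to $H_{-m,\mu}$ and $p_{m,\mu}$ to $P_{-m,\mu}$.
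\end{theorem}

A rational vector lies in the real cone spanned by some rational vectors if and only if it lies in their rational cone, so we work over $\RR$. Call $F\in\cM$ \emph{$H$-positive} if $c_{m,\mu}(F)\ge0$ for all indices, and \emph{$P$-positive} if $p_{m,\mu}(F)\ge0$ for all indices. These forms make up the duals of the Heegner cone and of the NL cone. A $P$-positive form is $H$-positive.

\subsection{The Eisenstein series}
Let $E\in\cM$ be the Eisenstein series with constant term $\ee_0$. Put $\gamma_{m,\mu}=-c_{m,\mu}(E)$ and $\gamma^*_{m,\mu}=-p_{m,\mu}(E)$. The next lemma is a variant of estimates in \cite{BM19}.

\begin{lemma}\label{lem:eis}
For every index and every integer $t\ge1$,
\[
\gamma_{m,\mu}\ge\gamma^*_{m,\mu}\ge\frac{\kappa\,m^{k-1}}{\zeta(2)\sqrt D},\qquad
\gamma^*_{t^2m,t\mu}\ge t^{n-1}\gamma^*_{m,\mu}.
\]
\end{lemma}

\begin{proof}
By \cite{BK01}, $\gamma_{m,\mu}=\kappa m^{k-1}D^{-1/2}\prod_p\delta_p(m,\mu)$, where $\delta_p(m,\mu)$ is the density of the solutions of $Q(x)=m$ in $\mu+\Lambda\otimes\ZZ_p$. The solutions in $p\Lambda^\vee\otimes\ZZ_p$ contribute $p^{-n}\sum_{p\sigma=\mu}\delta_p(m/p^2,\sigma)$. Also $\delta_p(t^2m,t\mu)=\delta_p(m,\mu)$ for $p\nmid t$. Hence \eqref{eq:mobius} gives the same product formula for $\gamma^*_{m,\mu}$, with the densities $\delta_p^*$ of the solutions outside $p\Lambda^\vee\otimes\ZZ_p$.

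The form $x_1x_2+x_3x_4$ represents each $p$-adic integer with density at most $1+p^{-1}$. Counting non-zero solutions modulo $p$ shows that it does so primitively with density at least $1-p^{-2}$. Integrating over the complement of $U^{\oplus2}$ gives
\[
1-p^{-2}\le\delta^*_p\le\delta_p\le1+p^{-1}.
\]
This proves the first claim. Passing to $(t^2m,t\mu)$ leaves $\delta_p^*$ unchanged if $p\nmid t$, and multiplies it by at least $1-p^{-1}$ if $p\mid t$. This proves the second.
\end{proof}

\subsection{Kloosterman sums}
Write $\rho(M)\ee_\nu=\sum_\mu\rho(M)_{\mu\nu}\ee_\mu$, where $M$ lies over $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:flat}
Let $w\in\mathbb C[A]$ be the indicator function of a coset of a subgroup $B\subset A$. Then $|\rho(M)w|$ is a multiple of the indicator function of a coset of a subgroup. Moreover $|\rho(M)_{\mu\nu}|\le(|A[c]|/D)^{1/2}$.
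\end{lemma}

\begin{proof}
Put $W(u,v)\ee_\mu=e((u,\mu))\ee_{\mu+v}$ for $u,v\in A$. One checks on $S$ and $T$ that $\rho(M)W(u,v)\rho(M)^{-1}$ is a scalar multiple of $W(au+bv,cu+dv)$. The vector $w$ is an eigenvector of $W(u,v)$ for all $(u,v)\in B^\perp\times B$. So $\rho(M)w$ is a common eigenvector for a subgroup $\mathcal L\subset A^2$ of order $D$.

Let $B'$ be the image and $K\times0$ the kernel of the second projection of $\mathcal L$. Then $|\rho(M)w|$ is invariant under $B'$ and is supported in a coset of $K^\perp$. As $|K^\perp|=|B'|$, its support is one coset of $B'$. For $B=0$ we have $B'=cA$, and the last claim follows from unitarity.
\end{proof}

For $c>0$ we lift $M$ using the principal branch of $\sqrt{c\tau+d}$. Shintani's formula \cite[Proposition 1.1]{Bru02} then reads
\begin{equation}\label{eq:shintani}
\rho(M)_{\mu\nu}=\frac{e((2-n)/8)}{c^k\sqrt D}\sum_{x\in\Lambda/c\Lambda}e\Big(\frac{aQ(\mu+x)-(\nu,\mu+x)+dQ(\nu)}c\Big).
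\end{equation}
Factor $c=c_1c_2$, where $c_2$ is the largest divisor of $c$ prime to $2D$. With $\varphi$ denoting Euler's function, put
\[
\omega_c(s)=\sigma_0(c_2)\gcd(s,c_2)^{1/2}c_2^{1/2}/\varphi(c_2).
\]
There are $\ll(CD)^\eps$ possible values $c_1\le C$, and $\sum_{c\le x}(\gcd(s,c)/c)^{1/2}\le2\sigma_0(s)\sqrt x$. Hence, for integers $s\ge1$,
\begin{equation}\label{eq:omega}
\sum_{c\le C}c_1^{1/2}\omega_c(s)\ll C^{1/2}(CDs)^\eps .
\end{equation}
We only need Weil's bound away from $2D$. See \cite{AAW23} for a detailed study in odd rank.

\begin{lemma}\label{lem:weil}
Let $m$ be rational, let $\Sigma\subset A$ be a non-empty set on which $Q\equiv m$ modulo $\ZZ$, and let $l\in Q(\nu)+\ZZ$. Then
\[
\xi(d)=e\Big(-\frac{ma+ld}c\Big)\sum_{\mu\in\Sigma}\rho(M)_{\mu\nu}
\]
is, for fixed $c>0$, a function of $d\in(\ZZ/c\ZZ)^\times$. For both $s=Nm$ and $s=Nl$,
\[
\Big|\sum_d\xi(d)\Big|\le\omega_c(s)\sum_d|\xi(d)| .
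\]
\end{lemma}

\begin{proof}
By \eqref{eq:shintani}, the term of $\mu$ is a constant multiple of $\sum_xe(\Phi(x)/c)$, where
\[
\Phi(x)=a(Q(\mu+x)-m)-(\nu,x)+d(Q(\nu)-l).
\]
This polynomial has integer coefficients, which gives the first claim. The sum factors into sums modulo $c_1$ and $c_2$. Modulo $c_2$ all denominators are invertible, and
\[
\Phi(x)\equiv aQ(x+\mu-d\nu)-am-dl+(\mu,\nu).
\]
The Gauss sum of $aQ$ modulo $c_2$ depends on $a$ only through the factor $(\frac a{c_2})^{n}$. Thus
\[
\xi(d)=\xi_1(d)\Big(\frac d{c_2}\Big)^ne\Big(-\frac{\overline{c_1N}\,(Nm\,\bar d+Nl\,d)}{c_2}\Big),
\]
where $\xi_1$ depends only on $d$ modulo $c_1$ and bars denote inverses modulo $c_2$. The sum over $d$ modulo $c_2$ is a Kloosterman or Sali\'e sum. Its absolute value is at most $\sigma_0(c_2)\gcd(Nm,Nl,c_2)^{1/2}c_2^{1/2}$, see \cite[Chapters 11 and 12]{IK04}.
\end{proof}

\subsection{Poincar\'e series}
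Let $\cP_{m,\mu}\in\cM$ be the Poincar\'e series attached to $\frac12q^m(\ee_\mu+\ee_{-\mu})$. It is a cusp form for every index, and $\cP_{0,0}=E$. Its coefficients are (see \cite[Section 1.2]{Bru02})
\begin{gather}
c_{l,\nu}(\cP_{m,\mu})=\tfrac12\delta_{l,m}(\delta_{\nu,\mu}+\delta_{\nu,-\mu})+l^{k-1}b_{m,\mu}(l,\nu),\label{eq:poinc}\\
b_{m,\mu}(l,\nu)=\frac{\kappa i^k}2\sum_\pm\sum_{c\ge1}c^{-k}\cJ\Big(\frac{4\pi\sqrt{ml}}c\Big)\sum_{d\in(\ZZ/c\ZZ)^\times}e\Big(-\frac{la+md}c\Big)\rho(M)_{\nu,\pm\mu}.\label{eq:b}
\end{gather}
Here $\cJ(x)=\Gamma(k)(2/x)^{k-1}J_{k-1}(x)$ satisfies $\cJ(x)\ll\min(1,x^{1/2-k})$ and $\cJ(x)=1+O(x^2)$. Applying this to $E$, we obtain from Lemma \ref{lem:flat} and \eqref{eq:csum} that
\begin{equation}\label{eq:eisupper}
\gamma_{m,\mu}\ll\sigma_0(N_1)\,m^{k-1}/\sqrt D .
\end{equation}

\section{Generators of the NL cone}\label{sec:upper}

For $F\in\cM$, $y>0$ and $\Sigma\subset A$, put
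\[
g_y(\mu)=\sum_{m>0}c_{m,\mu}(F)e^{-2\pi my},\qquad g_y(\Sigma)=\sum_{\mu\in\Sigma}g_y(\mu).
\]
Let $Y_0=D^{1/(2k)}$. We treat the two cones together, setting
\[
Y=N+Y_0\ \text{ for $H$-positive forms},\qquad Y=Y_0\ \text{ for $P$-positive forms}.
\]

\begin{lemma}\label{lem:coset}
Let $F\ne0$ be $H$-positive or $P$-positive. Then $\alpha=-c_{0,0}(F)$ is positive. For every coset $\Sigma$ of a subgroup $B\subset A$ and every $y>0$,
\[
g_y(\Sigma)\ll\alpha\Big(\frac{|B|}{y^k\sqrt D}+\min\big(1,(Y/y)^{1/8}\big)\Big).
\]
\end{lemma}

\begin{proof}
For a function $\psi$ on $A$ let $\widehat\psi(\nu)=D^{-1/2}\sum_\mu\psi(\mu)e(-(\mu,\nu))$. Since $i^ke((2-n)/8)=-1$, the transformation law under $S$ gives
\[
\sum_\mu\psi(\mu)g_y(\mu)+y^{-k}\sum_\nu\widehat\psi(\nu)g_{1/y}(\nu)=\alpha\big(\psi(0)+y^{-k}\widehat\psi(0)\big).
\]
Take $\psi=2\cdot1_B+1_\Sigma+1_{-\Sigma}$. Both $\psi$ and $\widehat\psi$ are non-negative, so
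\begin{equation}\label{eq:LP}
0\le 2g_y(\Sigma)\le\alpha\big(\psi(0)+4y^{-k}|B|/\sqrt D\big),\qquad 2\le\psi(0)\le4 .
\end{equation}
The case $\Sigma=A$ shows that $\alpha>0$ and that $g_{Y_0}(A)\le4\alpha$. It remains to prove $g_y(A)\ll\alpha(Y/y)^{1/8}$ for $y\ge2Y$.

All exponents $m$ are at least $1/N$. So in the $H$-positive case $g_y(A)\le4\alpha e^{-2\pi(y-Y_0)/N}$, which suffices. In the $P$-positive case \eqref{eq:mobius} gives
\[
g_y(A)=\sum_{(m,\mu)}p_{m,\mu}(F)\sum_{t\ge1}e^{-2\pi t^2my}.
\]
For $s>0$ and an integer $u\ge1$ one has $\sum_{t\ge1}e^{-t^2u^2s}\le u^{-1}\sum_{t\ge1}e^{-t^2s}$. Taking $u=\lfloor\sqrt{y/Y_0}\rfloor$ gives $g_y(A)\le4\alpha/u$.
\end{proof}

The last step is the source of the difference between the two cones.

\begin{proposition}\label{prop:circle}
Let $F$ be $H$-positive with $c_{0,0}(F)=-1$, and let $f=F+E$. For every index with $m\ge1$,
\[
c_{m,\mu}(f)\ll(Dm)^\eps m^{\frac k2-\frac14}+\sigma_0(N_1)\frac{m^{k-1}}{\sqrt D}\Big(\frac Ym\Big)^{1/8}.
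\]
If $F$ is $P$-positive, then $p_{m,\mu}(f)$ satisfies this bound with $Y=Y_0$.
\end{proposition}

\begin{proof}
The form $G=F-E$ is positive in the same sense as $F$, and $c_{0,0}(G)=-2$. The form $f$ is cuspidal and $|c_{l,\nu}(f)|\le c_{l,\nu}(G)$. In this proof $g_y$ refers to $G$.

Let $\Sigma$ be a coset of a subgroup $B$, and let $1\le m\in\frac1N\ZZ$. We claim that
\begin{equation}\label{eq:cosetsum}
\sum_{\sigma\in\Sigma}c_{m,\sigma}(f)\ll|B|^{1/2}(Dm)^\eps m^{\frac k2-\frac14}+|B|\,\sigma_0(N_1)\frac{m^{k-1}}{\sqrt D}\Big(\frac Ym\Big)^{1/8}.
\end{equation}
The case $B=0$ is the first assertion.

Put $\Sigma_m=\{\sigma\in\Sigma:Q(\sigma)\equiv m\}$. The left side of \eqref{eq:cosetsum} is the integral of the $1$-periodic function $e(-m\tau)\sum_{\sigma\in\Sigma_m}f_\sigma(\tau)$ over a period on the line ${\rm Im}\,\tau=1/m$. We use the Farey dissection of order $\lfloor\sqrt m\rfloor$, see \cite[Section 20.3]{IK04}. On the arc around $a/c$, write $\tau=a/c+z$ with $z=\beta+i/m$. Then $|\beta|\le1/(c\sqrt m)$. For fixed $c$ and $\beta$, the point $a/c+\beta$ belongs to this arc exactly when $d=\bar a$ lies in a certain interval $I(c,\beta)$ modulo $c$. By modularity,
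\[
f(\tau)=\Big(\frac{-1}{cz}\Big)^k\rho(M)f\Big(-\frac dc-\frac1{c^2z}\Big).
\]
The last point has imaginary part $y=1/(mc^2|z|^2)$. So the left side of \eqref{eq:cosetsum} is
\begin{equation}\label{eq:farey}
\ll\sum_{c\le\sqrt m}\int_{|\beta|\le\frac1{c\sqrt m}}|cz|^{-k}\sum_{(l,\nu)}c_{l,\nu}(G)e^{-2\pi ly}\Big|\sum_{d\in I(c,\beta)}\xi(d)\Big|\,d\beta,
\end{equation}
where $\xi$ is the function of Lemma \ref{lem:weil} for the set $\Sigma_m$.

Twisting $\xi$ by an additive character modulo $c$ only shifts $l$ by an integer. Completing the sum therefore gives
\[
\Big|\sum_{d\in I(c,\beta)}\xi(d)\Big|\ll\min\big(1,\omega_c(Nm)\log2c\big)\sum_{d}|\xi(d)| .
\]
Here $|\xi(d)|=|(\rho(M)^{-1}1_{\Sigma_m})_\nu|$ does not depend on $l$, and
\[
1_{\Sigma_m}=\frac1N\sum_{j\bmod N}e(-jm)\rho(T^j)1_\Sigma .
\]
By Lemma \ref{lem:flat}, each function $|\rho(M^{-1}T^j)1_\Sigma|$ equals a constant $h$ on a coset of a subgroup $B'$ and vanishes elsewhere. Moreover $h\le|B|(|A[c]|/D)^{1/2}$. Unitarity gives $h^2|B'|=|B|$, so $h|B'|\le(|B|D)^{1/2}$. Now Lemma \ref{lem:coset} yields, for each $d$,
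\[
\sum_\nu g_y(\nu)|\xi(d)|\ll|B|^{1/2}y^{-k}+|B|\Big(\frac{|A[c]|}D\Big)^{1/2}\Big(\frac Yy\Big)^{1/8}.
\]

We insert the two terms in \eqref{eq:farey} separately. On the range of integration $y\ge1/2$, so $|cz|^{-k}y^{-k}=(m/y)^{k/2}\ll m^{k/2}$. By \eqref{eq:omega}, the first term contributes
\[
\ll|B|^{1/2}m^{\frac k2-\frac12}\sum_{c\le\sqrt m}\omega_c(Nm)\log2c\ll|B|^{1/2}(Dm)^\eps m^{\frac k2-\frac14}.
\]
For the second term we replace the minimum by $1$ and substitute $u=m\beta$, so that $y=m/(c^2(1+u^2))$. It contributes
\[
\ll|B|\frac{m^{k-1}}{\sqrt D}\Big(\frac Ym\Big)^{1/8}\sum_{c\ge1}c^{5/4-k}|A[c]|^{1/2}\int_\RR(1+u^2)^{\frac18-\frac k2}du .
\]
With \eqref{eq:csum}, this proves \eqref{eq:cosetsum}.

Finally let $F$ be $P$-positive, and expand $p_{m,\mu}(f)$ by \eqref{eq:mobius}. Only integers $t$ with $t^2\mid Nm$ occur, and $\Sigma=\{\sigma:t\sigma=\mu\}$ is empty or a coset of $A[t]$. For $t\le\sqrt m$ we apply \eqref{eq:cosetsum} at $m/t^2$. Since $|A[t]|\le t^{n-2}$, we obtain the two terms of the proposition multiplied by $t^{-3/2}$ and $t^{-7/4}$, and these are summable. For $t>\sqrt m$, Lemma \ref{lem:coset} bounds the inner sum by
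\[
e^{2\pi}g_{t^2/m}(\Sigma)\ll1+m^kt^{-4}/\sqrt D .
\]
These terms add up to $O(\sigma_0(Nm)+m^{k-3/2}/\sqrt D)$, which is within the stated bound.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an effective constant $C=C(n,\eps)$ such that, with
\[
T_P=CD^{\frac2{n-1}+\eps},\qquad T_H=C\big(N_1^\eps N+D^{\frac2{n-1}+\eps}\big),
\]
the following hold.
\begin{enumerate}
\item The $P_{-m,\mu}$ with $m\le T_P$ generate $\Eff^{NL}(X)$, and all others lie in its interior.
\item The $H_{-m,\mu}$ with $m\le T_H$ generate $\Eff^{H}(X)$, and all others lie in its interior.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). The proof of (2) is the same, with $c_{m,\mu}$, $\gamma_{m,\mu}$ and $Y=N+Y_0$. Note that $(k-1)-(\frac k2-\frac14)=\frac{n-1}4$. Apply Proposition \ref{prop:circle} with a smaller $\eps$, and compare with Lemma \ref{lem:eis}. If $C\ge1$ is large, every $P$-positive $F\ne0$ satisfies
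\begin{equation}\label{eq:slack}
p_{m,\mu}(F)\ge-\tfrac12c_{0,0}(F)\,\gamma^*_{m,\mu}>0\qquad\text{for all }m>T_P .
\end{equation}

Now suppose only that $p_{m,\mu}(F)\ge0$ for $m\le T_P$, and let
\[
s=\sup_{(m,\mu)}\big(-p_{m,\mu}(F)/\gamma^*_{m,\mu}\big).
\]
This is finite, because $c_{m,\mu}(F)$, and hence $p_{m,\mu}(F)$, is $O_F(m^{k-1})$. Assume $s>0$. Then $F'=F-sE$ is $P$-positive, and the ratios $p_{m,\mu}(F')/\gamma^*_{m,\mu}$ have infimum $0$. But these ratios are at least $s$ for $m\le T_P$, so in particular $F'\neq0$. For $m>T_P$ they are at least $-c_{0,0}(F')/2>0$ by \eqref{eq:slack}. This is a contradiction, so $F$ is $P$-positive.

Generation now follows from Farkas' lemma. By \eqref{eq:slack}, each $p_{m,\mu}$ with $m>T_P$ is positive on all non-zero elements of the dual cone, so it is an interior point.
\end{proof}

This gives the upper bounds of Theorem \ref{thm:main}. For $n\ge4$ we have $N_1N\le2N_1N_{n-2}\le2D$, whence $\Xi(\Lambda)\ll D$.

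\section{Extremal rays of the NL cone}\label{sec:lower}

Fix $0<\eps<2/(n+1)$, and assume that $N$ is large in terms of $n$ and $\eps$. Fix an index $(m,\mu)$ with $m\le N^{2/(n+1)-\eps}$. We write $\delta$ for an arbitrarily small positive number, not always the same one.

\begin{lemma}\label{lem:poinc}
For every index $(l,\nu)$,
\begin{equation}\label{eq:bbound}
b_{m,\mu}(l,\nu)\ll N^{-\frac12+\delta}(1+ml)^{-\frac{n-1}4+\delta}.
\end{equation}
For $x\ge N$ and every $\nu\in A$,
\begin{equation}\label{eq:tail}
\Big(\sum_{x<l\le2x}b_{m,\mu}(l,\nu)^2\Big)^{1/2}\ll N^nx^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:flat} and \ref{lem:weil} and by \eqref{eq:torsion}, the sum over $d$ in \eqref{eq:b} is $\ll c\,\omega_c(Nm)(c_1/N)^{1/2}$. By \eqref{eq:omega}, the moduli $C\le c<2C$ contribute
\[
\ll N^{-\frac12+\delta}C^{\frac32-k+\delta}\min\big(1,(C/\sqrt{ml})^{k-\frac12}\big).
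\]
Summing over powers of two gives \eqref{eq:bbound}.

The function $y^{k/2}\|\cP_{m,\mu}(\tau)\|$, where $y={\rm Im}\,\tau$, is invariant under ${\rm SL}_2(\ZZ)$. For $y\ge1/2$ it is $\ll\sqrt D\,N^{k/2}\le N^n$, by \eqref{eq:bbound} and because all exponents are at least $1/N$. Parseval's identity at height $1/x$ then gives $\sum_{l\le2x}c_{l,\nu}(\cP_{m,\mu})^2\ll N^{2n}x^k$. As $k\ge5/2$, this implies \eqref{eq:tail}.
\end{proof}

The bound \eqref{eq:bbound} is weakest for $l$ close to $0$, and by itself it would only reach the range $m\le N^{1/n-\eps}$. We remove these coefficients by an operator which changes the diagonal term very little.

\begin{proposition}\label{prop:peak}
There is a cusp form $f\in\cM$ such that, for all indices $(l,\nu)$,
\[
c_{l,\nu}(f)=1_{(l,\nu)\in\{(m,\pm\mu)\}}+O\big(N^{-\eps/3}(l/m)^{k-1}\big).
\]
\end{proposition}

\begin{proof}
For $m<1$, either $\cP_{m,\mu}$ or $2\cP_{m,\mu}$ works by \eqref{eq:bbound}. Let $m\ge1$. Put $r=N^{-\eps}$ and $k'=k-12r>2$. Write the $r$-th power of the discriminant function as
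\[
\Delta(\tau)^r=q^ru(\tau),\qquad u(\tau)=\prod_{j\ge1}(1-q^j)^{24r}=\sum_{j\ge0}\eta_jq^j .
\]
Since $({\rm Im}\,\tau)^6|\Delta(\tau)|\le1$, we have $|u(\tau)|\le e^{2\pi r}x^{6r}$ at height $1/x$, for $x\ge1$. As $\eta_0=1$, Parseval's identity gives
\begin{equation}\label{eq:eta}
\sum_{0\le j\le x}\eta_j^2\ll x^{12r},\qquad\sum_{1\le j\le x}\eta_j^2\ll e^{4\pi r}x^{12r}-1\ll rx^{12r}\log2x .
\end{equation}

Multiplication by $\Delta^r$ is a map $\mathsf M$ from the cusp forms of real weight $k'$, for a unitary twist of $\rho$, to the cusp forms of weight $k$ for $\rho$. We compute its Petersson adjoint $\mathsf M^*$ as in \cite{Koh91}. Let $\phi$ be a cusp form of weight $k$ and let $r<s\in Q(\nu)+\ZZ$. Pair $\mathsf M^*\phi$ with the Poincar\'e series of weight $k'$ attached to $\frac12q^{s-r}(\ee_\nu+\ee_{-\nu})$, and unfold both sides. Up to a positive factor depending only on $k$ and $r$, the coefficient of $q^{s-r}\ee_\nu$ in $\mathsf M^*\phi$ is
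\[
(s-r)^{k'-1}\sum_{j\ge0}\eta_j\frac{c_{s+j,\nu}(\phi)}{(s+j)^{k-1}} .
\]
The unfolded integral converges absolutely because $k/2-6r>1$. So does the series, by \eqref{eq:eta} and the bound $\sum_{l\le x}|c_{l,\nu}(\phi)|^2\ll_\phi x^k$.

Hence a multiple $f_0$ of $\mathsf M\mathsf M^*\cP_{m,\mu}$ is a cusp form in $\cM$ with
\[
c_{l,\nu}(f_0)=\frac{\delta_{\nu,\mu}+\delta_{\nu,-\mu}}2\,\frac{\Pi(l,m)}{m^{k-1}}+\sum_{l'>r}\Pi(l,l')\,b_{m,\mu}(l',\nu),
\]
where
\[
\Pi(l,l')=\sum_{r<s\le\min(l,l')}(s-r)^{k'-1}\eta_{l-s}\eta_{l'-s},
\]
and $l'$ and $s$ run through $Q(\nu)+\ZZ$. These coefficients vanish for $l\le r$, so assume $l>r$. Note that $r^{-r}$ and $N^r$ are bounded.

Consider first the diagonal part. All terms of $\Pi(m,m)$ are non-negative, so
\[
\Pi(m,m)\ge(m-r)^{k'-1}\gg m^{k-1}.
\]
For $l\ne m$, one of the two subscripts $l-s$ and $m-s$ never vanishes. With $x=\max(l,m)$, the Cauchy--Schwarz inequality and \eqref{eq:eta} give
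\[
\Pi(l,m)\ll\min(l,m)^{k'-1}x^{12r}(r\log2x)^{1/2}\ll l^{k-1}(r\log N)^{1/2}.
\]

For the remaining part, observe that
\[
\sum_{l'}\Pi(l,l')q^{l'}=u(\tau)\sum_{r<s\le l}(s-r)^{k'-1}\eta_{l-s}q^s .
\]
By Parseval's identity at height $1/x$ and \eqref{eq:eta},
\[
\Big(\sum_{l'\le2x}\Pi(l,l')^2\Big)^{1/2}\ll x^{6r}l^{k-1}\qquad(x\ge1).
\]
There is at most one $l'\in(r,1]$, and for it we use \eqref{eq:bbound}. On each dyadic range $x<l'\le2x$ we apply the Cauchy--Schwarz inequality. For $x\le N^{16n}$, since $\frac{n-1}4\ge\frac12$, the bound \eqref{eq:bbound} gives a contribution $\ll l^{k-1}N^{-1/2+\delta}m^{-(n-1)/4}$. The ranges with $x>N^{16n}$ contribute $\ll l^{k-1}N^{-n}$ in total, by \eqref{eq:tail} and $6r\le1/8$. Altogether,
\[
\sum_{l'>r}\Pi(l,l')\,b_{m,\mu}(l',\nu)\ll l^{k-1}N^{-\frac12+\delta}(mr)^{-\frac{n-1}4}\ll(l/m)^{k-1}N^{-\frac\eps2+\delta}.
\]
The last step uses $m^{(n+1)/4}\le N^{1/2-\eps(n+1)/4}$. A bounded multiple of $f_0$ therefore has the required coefficients.
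\end{proof}

\begin{theorem}\label{thm:lower}
If $N$ is large in terms of $n$ and $\eps$, then every $P_{-m,\mu}$ with $m\le N^{2/(n+1)-\eps}$ spans an extremal ray of $\Eff^{NL}(X)$. No other primitive Heegner divisor lies on this ray.
\end{theorem}

\begin{proof}
Take $f$ from Proposition \ref{prop:peak} and put $F=-E-\frac32\gamma^*_{m,\mu}f$. By \eqref{eq:mobius} and \eqref{eq:torsion},
\[
p_{l,\nu}(f)=\chi(l,\nu)+O\big(N^{-\eps/3}(l/m)^{k-1}\big).
\]
Here $\chi(m,\pm\mu)=1$, one has $|\chi(t^2m,\pm t\mu)|\le2$ for $t\ge2$, and $\chi$ vanishes at all other indices. By \eqref{eq:eisupper} and Lemma \ref{lem:eis}, the error term contributes at most $\frac18\gamma^*_{l,\nu}$ to $p_{l,\nu}(F)$ when $N$ is large. Also $\gamma^*_{t^2m,t\mu}\ge4\gamma^*_{m,\mu}$ for $t\ge2$. It follows that
\[
p_{m,\mu}(F)\le-\tfrac38\gamma^*_{m,\mu},\qquad p_{l,\nu}(F)\ge\tfrac18\gamma^*_{l,\nu}\quad\text{for }(l,\nu)\ne(m,\pm\mu).
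\]
So $P_{-m,\mu}=P_{-m,-\mu}$ is not in the cone spanned by the other primitive Heegner divisors. The NL cone is polyhedral, and it contains no line because $-E$ is positive on its generators. It is therefore spanned by its extremal rays, and the theorem follows.
\end{proof}

Taking $\mu=0$ and $m=\lfloor N^{2/(n+1)-\eps}\rfloor$ completes the proof of Theorem \ref{thm:main}, since for bounded $N$ one has $\Omega(\Lambda)\ge1/N$.

\section{Moduli of K3 surfaces}\label{sec:K3}

From now on $\Lambda=\Lambda_{2d}$. There are $\asymp dT$ indices with $m\le T$, for $T\ge1$. So Theorem \ref{thm:K3}(1) and the bound $\Xi(\Lambda_{2d})\ll d$ follow from Theorems \ref{thm:upper} and \ref{thm:lower}. It remains to bound $\Xi(\Lambda_{2d})$ from below.

\subsection{Poincar\'e series of square index}
Identify $A$ with $\ZZ/2d\ZZ$, so that $Q(\mu)=\mu^2/4d$. To an index $\iota=(m,\mu)$, with $\mu$ lifted to $\ZZ$, attach
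\[
\theta=\frac\mu{2d},\qquad q_\iota(x)=dx^2+\mu x+\Big(\frac{\mu^2}{4d}-m\Big)\in\ZZ[x].
\]
The polynomial $q_\iota$ has discriminant $4dm$. Let $\lambda_\iota$ be the measure on $\RR/\ZZ$ given by
\[
\int h\,d\lambda_\iota=\sum_{v\ge1}v^{-10}\sum_{\substack{x\bmod v\\ v\mid q_\iota(x)}}h\Big(\frac{\theta+x}v\Big).
\]
Its mass $Z(\iota)$ is an Euler product and satisfies $1\le Z(\iota)\le\zeta(9)$. For a bounded function $h$ on $\RR/\ZZ$ put
\[
\widetilde h(z)=\sum_{t\ge1}\Mob(t)\,t^{-11}\sum_{x\bmod t}h\Big(\frac{z+x}t\Big).
\]
The forms in the next lemma are weighted versions of the Poincar\'e square series of \cite{Wil18}.

\begin{lemma}\label{lem:square}
Let $h(z)=\sum_{|r|\le W}h_re(rz)$ with $h_r=h_{-r}\ge0$, and let $\alpha\in\RR$. The form $F=\sum_rh_r\cP_{r^2/4d,r}-\alpha\zeta(10)E$ satisfies
\[
c_{m,\mu}(F)=\varrho(\iota)+\frac{\kappa m^{k-1}}{\sqrt{2d}}\Big(\alpha Z(\iota)-\int\widetilde h\,d\lambda_\iota+O\big(h(0)W^2m/d\big)\Big).
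\]
Here $\varrho(\iota)\ge0$, and $\varrho(\iota)=0$ if the distance $\|\theta\|$ from $\theta$ to $\ZZ$ exceeds $W/2d$.
\end{lemma}

\begin{proof}
The term $\varrho(\iota)$ collects the diagonal terms of \eqref{eq:poinc}. In \eqref{eq:shintani}, the unimodular summand of rank $20$ contributes the Gauss sum $c^{10}$. With $R_c$ the Ramanujan sum, \eqref{eq:b} becomes
\[
b_{r^2/4d,r}(m,\mu)=-\frac\kappa{\sqrt{2d}}\sum_{c\ge1}c^{-11}\cJ\Big(\frac{2\pi|r|}c\sqrt{\frac md}\Big)\sum_{x\bmod c}R_c(q_\iota(x))\cos\frac{2\pi r(\theta+x)}c .
\]
Replacing $\cJ$ by $1$ changes the sum over $c$ by $O(W^2m/d)$. Now sum over $r$ and insert $R_c(j)=\sum_{vt=c,\,v\mid j}v\Mob(t)$. This gives $\int\widetilde h\,d\lambda_\iota$. For $E$ we take $h=1$, in which case $\widetilde h=1/\zeta(10)$.
\end{proof}

\subsection{A separating form}
Fix $0<\eps<1/100$. Call $d$ \emph{good} if every integer $0<\mathfrak d\le d^2$ which is a square modulo $4d$ is a non-zero square modulo at least $(\log d)^2$ primes $\ell\le d^\eps$.

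\begin{proposition}\label{prop:good}
If $d$ is good and large, then $\Xi(\Lambda_{2d})>d^{1-98\eps}$.
\end{proposition}

\begin{proof}
Put $V=d^{2\eps}$, $T=dV^{-49}=d^{1-98\eps}$, and
\[
\Theta_j=\{\theta\in\RR/\ZZ:\|s\theta\|\ge jV^{-5}\text{ for all integers }1\le s\le V^3\},\qquad j=1,2 .
\]
We first find an index with smaller $Z$ than all indices with $m\le T$ and $\theta\in\Theta_1$. We then separate it from all indices with $m\le T$.

\emph{Step 1: a minimizing index.} Choose $\mu$ and $\mu^2/4d-m$ modulo $6$ so that $q_\iota$ has no root modulo $2$ or $3$. This is possible: modulo $p\in\{2,3\}$, take $q_\iota$ equal to $1$ if $p\mid d$, and irreducible otherwise. These classes contain an index with $m\le6$ and $\frac14V^{-3}\le\theta\le\frac12V^{-3}$. It has $\theta\in\Theta_1$ and $Z\le1+\sum_{v\ge5}v^{-9}<1+2^{-15}$.

Among the indices with $m\le T$ and $\theta\in\Theta_1$, let $(m_*,\mu_*)$ minimize $Z$. Write $\theta_*$, $q_*$ and $Z_*$ for its data. Then $Z_*<1+2^{-15}$.

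\emph{Step 2: a better index.} We claim that $\ell\theta_*\in\Theta_2$ for all but $O(\log d)$ primes $\ell\le V^{1/2}$. If this fails for $\ell$, then $|s\ell\theta_*-a|<2V^{-5}$ for some integers $a$ and $1\le s\le V^3$. As $\theta_*\in\Theta_1$, we have $\ell\nmid a$. So $\ell$ divides the reduced denominator of $a/(s\ell)$. Any two fractions $a/(s\ell)$ and $a'/(s'\ell')$ obtained in this way are equal, since
\[
|as'\ell'-a's\ell|<2V^{-5}(s\ell+s'\ell')<1 .
\]
Hence all such primes divide one positive integer of size at most $V^4$, which proves the claim.

As $d$ is good, there is thus a prime $\ell\le V^{1/2}$, with $\ell\nmid2d$, such that $4dm_*$ is a non-zero square modulo $\ell$ and $\theta_0=\ell\theta_*$ lies in $\Theta_2$. Let $\iota_0=(m_0,\mu_0)=(\ell^2m_*,\ell\mu_*)$ and $Z_0=Z(\iota_0)$. Then $m_0\le dV^{-48}$.

Since $q_{\iota_0}(\ell x)=\ell^2q_*(x)$, the Euler products $Z_0$ and $Z_*$ agree away from $\ell$. Modulo $\ell$, the polynomial $q_*$ has two roots and $q_{\iota_0}$ has one. So the factor of $Z_*$ at $\ell$ is at least $1+2\ell^{-10}$, and that of $Z_0$ is at most $1+\ell^{-10}/(1-\ell^{-9})$. Hence
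\begin{equation}\label{eq:gap}
Z_0^{-1}-Z_*^{-1}\gg\ell^{-10}\ge V^{-5}.
\end{equation}

\emph{Step 3: a test function.} Let $L=2^{12}$, $\beta=1-1/L$ and $K_t(z)=\max(0,1-V^{10}\|z\|/t)$. Put
\[
h(z)=\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)K_1(z-j\theta_0).
\]
The $r$-th Fourier coefficient of $h$ is the product of that of $K_1$ with a value of the Fej\'er kernel. It is non-negative, and is $O(V^{10}/r^2)$ for $r\ne0$. Moreover
\[
\widetilde h(z)=\sum_{t\le V}\Mob(t)\,t^{-11}\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)K_t(z-tj\theta_0)+O(V^{-9}).
\]
The arcs $I_s=\{z:\|z-s\theta_0\|\le V^{-9}\}$ with $|s|\le LV$ are disjoint, because $\theta_0\in\Theta_2$. The term $(t,j)$ is supported in $I_{tj}$. Up to $O(V^{-9})$, it follows that:
\begin{itemize}
\item $\widetilde h$ vanishes outside these arcs;
\item $\widetilde h(z)=\beta K_1(z\mp\theta_0)$ on $I_{\pm1}$;
\item $\widetilde h\le1-2^{-11}+\sum_{t\ge6}t^{-11}\le\beta-2^{-13}$ on every other $I_s$.
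\end{itemize}
In the last point we used that $\Mob(t)\le0$ for $2\le t\le5$. For $|s|\ge2$ the term $t=1$ is at most $1-2/L$. For $s=0$ the terms $t=1,2$ give $K_1-2^{-11}K_2\le1-2^{-11}$, as $K_2\ge K_1$.

\emph{Step 4: separation.} Let $a(\iota)=Z(\iota)^{-1}\int\widetilde h\,d\lambda_\iota$. Suppose first that $\theta\in I_{\pm1}$. No point $(\theta+x)/v$ with $2\le v\le V$ lies in an arc $I_s$. Otherwise we would have $\|(vs\mp1)\theta_0\|\le2V^{-8}$ with $0<|vs\mp1|\le V^3$. The points with $v>V$ have total mass $O(V^{-8})$. Therefore
\[
a(\iota)=\beta K_1(\theta\mp\theta_0)/Z(\iota)+O(V^{-8}).
\]
In particular $a(\iota_0)=\beta/Z_0+O(V^{-8})$. Since $I_{\pm1}\subset\Theta_1$, the minimality of $Z_*$ gives, when $m\le T$,
\begin{equation}\label{eq:compete}
a(\iota)\le\beta/Z_*+O(V^{-8}).
\end{equation}
If $\theta\notin I_1\cup I_{-1}$, we use that the point $\theta$ carries at least half of the mass of $\lambda_\iota$. This gives $a(\iota)\le\beta-2^{-14}+O(V^{-9})$. As $Z_*<1+2^{-15}$, the bound \eqref{eq:compete} holds in this case too.

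Apply Lemma \ref{lem:square} with $\alpha=\frac\beta2(Z_0^{-1}+Z_*^{-1})$ to the Fourier series of $h$ truncated at $W=V^{20}$. The truncation changes $h$ and $\widetilde h$ uniformly by $O(V^{-10})$. For $m\le dV^{-48}$ we obtain
\[
c_{m,\mu}(F)=\varrho(\iota)+\frac{\kappa m^{k-1}Z(\iota)}{\sqrt{2d}}\big(\alpha-a(\iota)+O(V^{-8})\big).
\]
By \eqref{eq:gap} and \eqref{eq:compete}, this is positive for all $m\le T$. It is negative at $\iota_0$, where $\varrho(\iota_0)=0$ because $\|\theta_0\|\ge2V^{-5}>W/2d$. So $H_{-m_0,\mu_0}$ is not in the cone spanned by the $H_{-m,\mu}$ with $m\le T$.
\end{proof}

\subsection{Existence of good degrees}
For the unconditional statement we follow Linnik's idea of bounding the number of exceptional characters by the large sieve.

\begin{proof}[Proof of Theorem \ref{thm:K3}(2) and (3)]
By Proposition \ref{prop:good}, it suffices to find good $d$ for each $0<\eps<1/100$. A positive integer $\mathfrak d\le d^2$ which is a square modulo $4d$ has the form $f^2\mathfrak d_0$, where $\mathfrak d_0$ is $1$ or a fundamental discriminant. Let $\chi$ be the Kronecker character of $\mathfrak d_0$. Only $O(\log d)$ primes divide $\mathfrak d$, so we need many primes $\ell\le d^\eps$ with $\chi(\ell)=1$. This is clear if $\mathfrak d_0=1$.

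Under the hypothesis of (3), where we may take $\sigma\ge1/2$, the explicit formula gives
\[
\sum_{\ell\le x}\chi(\ell)\log\ell\ll_\sigma x^\sigma\log^2(\mathfrak d_0x)\qquad(\mathfrak d_0>1).
\]
With $x=d^\eps$, this shows that every large $d$ is good.

For (2), let $t=\lceil2/\eps\rceil$ and let $x$ be large. Call a fundamental discriminant $1<\mathfrak d_0\le x^{2t}$ \emph{exceptional} if $\chi(\ell)=1$ for fewer than $(\log x)^3$ primes $\ell\le x$. In that case $\chi(\ell)=-1$ for all but $O((\log x)^3)$ primes $\ell\le x$, and so $|\sum_{\ell\le x}\chi(\ell)|\ge\pi(x)/2$. The large sieve \cite[Theorem 7.13]{IK04} gives
\[
\sum_\chi\Big|\sum_{j\le x^{4t}}a_j\chi(j)\Big|^2\le2x^{4t}\sum_j|a_j|^2,
\]
where $\chi$ runs over the primitive characters of conductor at most $x^{2t}$. Apply it to the $4t$-th power of $\sum_{\ell\le x}\chi(\ell)$, for which $\sum|a_j|^2\le(4t)!\,\pi(x)^{4t}$. It follows that there are $O((\log x)^{4t})$ exceptional discriminants.

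We can therefore choose $t$ distinct primes in $[x/2,x]$ at which every exceptional character equals $-1$. Let $d$ be their product. Then $d^2\le x^{2t}$ and $d^\eps\ge x$. If $\mathfrak d=f^2\mathfrak d_0$ is a square modulo $4d$ and $\mathfrak d_0$ is exceptional, then $d\mid f$, so $\mathfrak d>d^2$. Hence $d$ is good. Letting $x$ tend to infinity gives infinitely many such $d$.
\end{proof}

\end{document}
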